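\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\RedeclareSectionCommand[indent=0pt]{subparagraph}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\net}{net}
\newcommand{\OPT}{\mathit{OPT}}

\title{Achieving anonymity without relaxing the lower bounds: a constant-factor approximation for lower-bounded $k$-means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $k$-clustering problems in which every cluster must contain a prescribed number of points. For the $k$-means objective, Arutyunova and Schmidt obtained constant-factor approximations after relaxing this requirement: either points may be assigned more than once, or the lower bounds may be violated.

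We give a polynomial-time constant-factor approximation for $k$-means with lower bounds that needs neither relaxation. More generally, if the distances satisfy the $\alpha$-relaxed triangle inequality, we obtain an $O(\alpha^{10})$-approximation, also with non-uniform lower bounds and center costs. A polynomial dependence on $\alpha$ is necessary unless P $=$ NP.

Finally, we improve the ratio for $(1+\epsilon)$-weak lower bounds from $O(1/\epsilon)$ to a constant that does not depend on $\epsilon$.
\end{abstract}

\section{Introduction}

Suppose that a set of vectors is to be released in summarized form, as at most $k$ cluster means together with the cluster sizes. The mean of a small cluster says a lot about its members, so we require every cluster to contain at least $B$ points. Minimizing the squared error of such a summary is the \emph{$k$-means problem with lower bounds}. Its special case without a bound on the number of clusters is known as \emph{microaggregation}.

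If distances are not squared, constant-factor approximations follow from the work on facility location with lower bounds~\cite{S10,AS12,Li19}. Arutyunova and Schmidt~\cite{AS21} point out that these algorithms do not carry over to $k$-means. They reroute points along paths with arbitrarily many edges, and the squared length of a path is not within a constant factor of the sum of its squared edge lengths. For this reason,~\cite{AS21} introduces \emph{$b$-weak lower bounds}, under which a point may be assigned by a total amount of up to $b$. That paper gives an $O(1)$-approximation for $b\ge2$, an $O(1/\epsilon)$-approximation for $b=1+\epsilon$, and a bicriteria approximation that violates the lower bounds by a constant factor. Its guarantees become unbounded as the relaxation vanishes. To our knowledge, no polynomial-time constant-factor approximation for the original problem has been found since. We obtain the following results.
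\begin{itemize}
\item There is a polynomial-time $O(1)$-approximation for $k$-means with lower bounds, in any dimension. It opens at most $k$ centers, assigns every point once and satisfies all lower bounds (Corollary~\ref{cor:means}).
\item For every distance function that satisfies the $\alpha$-relaxed triangle inequality, we achieve the ratio $O(\alpha^{10})$, even with non-uniform lower bounds and center costs (Theorem~\ref{thm:main}). Consequently, one constant ratio is achievable for all $\ell_z$-norm objectives (Corollary~\ref{cor:norms}).
\item For $b$-weak lower bounds with $1\le b\le 2$, we achieve a ratio that is independent of $b$ (Theorem~\ref{thm:weak}).
\item For metric facility location with non-uniform lower bounds, our reduction lowers the ratio $4000$ of Li~\cite{Li19} to $1406+\epsilon$ (Corollary~\ref{cor:metric}).
\end{itemize}
Our constants are large, and we do not improve the known ratios for uniform lower bounds in metric spaces. We also do not determine the optimal exponent of $\alpha$. It lies between $2$ (Observation~\ref{obs:hard}) and $10$.

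\subparagraph*{Techniques}
The outer structure follows Svitkina~\cite{S10} and Li~\cite{Li19}. We compute clusters that satisfy a constant fraction of their lower bounds and contract them to nodes. Every node must then either gather enough points or pay a penalty, which is proportional to its size times the distance to its nearest neighbor. In a metric, what remains is a variant of capacitated facility location. We solve it by a local search whose operations and tree decomposition are modeled on P\'al, Tardos and Wexler~\cite{PTW01} and Mahdian and P\'al~\cite{MP03}.

The new part is the treatment of long paths. We never move one point along a path. Instead, every node on the path hands one of its points to the next node, so we pay the \emph{sum} of the edge costs. The drawback is that a node can only pass on as many points as it holds, which turns the problem into one on a network with node capacities. The key observation is that these capacities can be circumvented. If a flow uses a constant fraction of the capacity of a node, then the flow leaving the node already pays for the node's penalty. We can therefore give up the node, use it as a source of points and discard the flow behind it. This observation makes the local operations computable, and it lets us analyze them on a forest.

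\subparagraph*{Related work}
Lower bounds were proposed as a means of anonymization by Aggarwal et al.~\cite{APF10}, for objectives based on radii. Bicriteria algorithms for facility location with lower bounds are due to Karger and Minkoff~\cite{KM00} and Guha, Meyerson and Munagala~\cite{GMM00}. Svitkina~\cite{S10} gives a true constant-factor approximation for uniform bounds, Ahmadian and Swamy~\cite{AS12} reduce the ratio to $82.6$, and Li~\cite{Li19} handles non-uniform bounds. These results extend to $k$-median~\cite{HHWZ20,AS21}, and all of them need a metric.

For Euclidean $k$-means with lower bounds, Bandyapadhyay, Fomin and Simonov~\cite{BFS21} give a $(1+\epsilon)$-approximation in time exponential in $k$. For microaggregation, the polynomial-time guarantees that we know of grow with the lower bound: Laszlo and Mukherjee~\cite{LM09} achieve $O(B^2)$, and the parallel algorithm of Epasto et al.~\cite{EMMZ} achieves $O(B)$.

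\section{Preliminaries}

An instance of \emph{generalized $k$-median with lower bounds and center costs} consists of a set $P$ of $n$ points, a finite set $F\ne\emptyset$ of possible centers, a number $k\ge1$, lower bounds $B\colon F\to\{1,\dots,n\}$, center costs $f\colon F\to\mathbb Q_{\ge0}$ and a rational distance function $d\ge 0$ on $P\cup F$. The function $d$ is symmetric, has $d(x,x)=0$, and satisfies the \emph{$\alpha$-relaxed triangle inequality} $d(x,y)\le\alpha(d(x,z)+d(z,y))$ for some $\alpha\ge1$. Distinct points may have distance zero. Squared Euclidean distances have $\alpha=2$.

A solution is a set $C\subseteq F$ with $|C|\le k$ and an assignment $a\colon P\to C$ with $|a^{-1}(c)|\ge B(c)$ for all $c\in C$. We minimize $f(C)+\cost(a)$, where $f(C)=\sum_{c\in C}f(c)$ and $\cost(a)=\sum_{p\in P}d(p,a(p))$. Throughout, $(O,o)$ is an optimal solution and $\OPT$ is its value. Polynomial time means polynomial in $\alpha$ and the encoding length.

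The \emph{length} of a walk is the sum of the distances of its steps. The relaxed triangle inequality gives
\begin{equation}\label{eq:four}
d(x,y)\le\alpha^2\cdot\text{length}\qquad\text{for every walk from $x$ to $y$ with at most four steps.}
\end{equation}
As in~\cite{GMM00,KM00,AS21}, let $D_c$ consist of the $B(c)$ points nearest to $c$, and let $w(c)=\sum_{p\in D_c}d(p,c)$. The cluster of an open center $c$ costs at least $w(c)$, so $w(O)\le\cost(o)$.

We use the following standard facts on network flows with integral capacities and demands. Every vertex of the flow polyhedron is integral. At a vertex, the \emph{free} arcs, whose flow lies strictly between zero and their capacity, contain no undirected cycle. A vertex of minimum cost can be found in polynomial time.

\section{Reducing lower-bounded $k$-clustering to a placement problem}

This section and the next prove our main result.

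\begin{theorem}\label{thm:main}
Generalized $k$-median with non-uniform lower bounds and center costs has a polynomial-time $\rho$-approximation algorithm, where $\rho=1.1\cdot10^5\,\alpha^{10}$.
\end{theorem}

\subparagraph*{Computing an initial clustering}
We first ignore the lower bounds. The next lemma is the LP rounding of Charikar et al.~\cite{CGTS02}, adapted to relaxed metrics. Its proof is in Appendix~\ref{app:lp}.

\begin{lemma}\label{lem:lp}
For any center costs $f'\ge0$, we can compute in polynomial time a set $C\subseteq F$ with $|C|\le k$ and an assignment $a_0\colon P\to C$ such that $f'(C)+\cost(a_0)\le 2f'(O)+12\alpha^3\cost(o)$.
\end{lemma}

Next we establish two thirds of every lower bound. A bicriteria result of this kind appears in~\cite{AS21}. We give a direct proof that includes center costs.

\begin{lemma}\label{lem:cover}
Given $C\subseteq F$ and $a_0\colon P\to C$, we can compute in polynomial time a set $V\subseteq C$ and an assignment $a\colon P\to V$ such that $|a^{-1}(v)|\ge\frac23B(v)$ for all $v\in V$ and $\cost(a)\le\alpha\cost(a_0)+4\alpha^2w(C)$.
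\end{lemma}
\begin{proof}
We may assume that $a_0$ assigns every point to a nearest center in $C$. Call $c\in C$ \emph{large} if $|a_0^{-1}(c)|\ge\frac23B(c)$, and \emph{small} otherwise. For a small center $c$, let $E_c\subseteq D_c$ consist of the $\lceil\frac23B(c)\rceil$ points nearest to $c$, and let $r_c$ be their largest distance to $c$. At least $B(c)/3$ points of $D_c$ have distance at least $r_c$ from $c$. Hence $|a_0^{-1}(c)|\,r_c\le2w(c)$.

Put all large centers into $V$, and consider the small centers by non-decreasing $r_c$. Add $c$ to $V$ if $E_c$ is disjoint from the clusters of all large centers and from the sets $E_v$ of the small centers added before. Otherwise some point $p'\in E_c$ lies in the cluster of a large center $v$ or in such a set $E_v$, and we say that $v$ \emph{blocks} $c$. In both cases $d(p',v)\le r_c$, so $d(c,v)\le2\alpha r_c$.

For every small center $c\in V$, assign $E_c$ to $c$, which costs at most $w(c)$. Assign every other point $p$ to $c=a_0(p)$ if $c\in V$. If $c\notin V$, assign $p$ to the center that blocks $c$, which costs at most $\alpha d(p,c)+2\alpha^2r_c$. The terms $2\alpha^2r_c$ of one blocked center add up to at most $4\alpha^2w(c)$. Large centers keep their clusters, so the size requirement holds.
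\end{proof}

We apply Lemma~\ref{lem:lp} with $f'=(f+4\alpha^2w)/\alpha$ and then Lemma~\ref{lem:cover}. This yields $(V,a)$ with $|V|\le k$ and
\begin{equation}\label{eq:A}
A:=f(V)+\cost(a)\le 2f(O)+8\alpha^2w(O)+12\alpha^4\cost(o)\le20\alpha^4\OPT.
\end{equation}
If $|V|=1$, then this solution is feasible and we are done. So let $m=|V|\ge2$.

\subparagraph*{The placement problem}
We call the elements of $V$ \emph{nodes}. For a node $v$, let $n_v=|a^{-1}(v)|\ge\frac23B(v)$. Let $\nu(v)$ be a nearest other node, and let $\ell_v=d(v,\nu(v))$. The \emph{penalty} of $v$ is $\pi_v=n_v\ell_v/3$. The \emph{price} of a center $c\in F$ for $v$ is zero if $c=v$, and it is $f(c)+n_vd(v,c)$ otherwise. For integers $x\ge0$ define
\[
g_v(x)=\begin{cases}
\pi_v&\text{if }x<\frac23n_v,\\
\min\big(\{\pi_v\}\cup\{\text{price of $c$ for $v$}\mid c\in F,\ B(c)\le x\}\big)&\text{otherwise.}
\end{cases}
\]
The function $g_v$ is non-increasing and takes values in $[0,\pi_v]$.

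A \emph{placement} is any map $\sigma\colon P\to V$. The \emph{load} of $v$ is $L_v=|\sigma^{-1}(v)|$. A point $p$ with $\sigma(p)=v$ is a \emph{native} of $v$ if $a(p)=v$, and a \emph{guest} of $v$ otherwise. The \emph{placement problem} is to minimize
\[
\Phi(\sigma)=T(\sigma)+G(\sigma),\qquad T(\sigma)=\sum_{p\in P}d(a(p),\sigma(p)),\qquad G(\sigma)=\sum_{v\in V}g_v(L_v).
\]
Write $T_v=\sum_{p\in a^{-1}(v)}d(v,\sigma(p))$. If $L_v<\frac23n_v$, then more than $n_v/3$ points of $a^{-1}(v)$ are placed elsewhere. Therefore
\begin{equation}\label{eq:low}
L_v<\tfrac23n_v\quad\Longrightarrow\quad\pi_v\le T_v.
\end{equation}

\begin{lemma}\label{lem:opt}
There is a placement $\sigma$ with $\Phi(\sigma)\le4\alpha^2(A+\OPT)$.
\end{lemma}
\begin{proof}
Map every center of $O$ to a nearest node, and let $\sigma(p)$ be the image of $o(p)$. With $t_p=d(a(p),o(p))$ we have $d(a(p),\sigma(p))\le2\alpha t_p$, so $T(\sigma)\le2\alpha\sum_pt_p$.

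Consider a node $v$. If $L_v<\frac23n_v$, then $g_v(L_v)\le2\alpha\sum_{p\in a^{-1}(v)}t_p$ by~\eqref{eq:low}. Otherwise, let $c$ be nearest to $v$ among the centers mapped to $v$. Then $L_v\ge B(c)$, and thus $g_v(L_v)\le f(c)+n_v\min\{d(v,c),\ell_v\}$. A point $p\in a^{-1}(v)$ satisfies $t_p\ge d(v,c)$ if $\sigma(p)=v$, and $2\alpha t_p\ge\ell_v$ if not. Hence $g_v(L_v)\le f(c)+2\alpha\sum_{p\in a^{-1}(v)}t_p$. Different nodes use different centers $c$, so $\Phi(\sigma)\le f(O)+4\alpha\sum_pt_p$. Finally, $\sum_pt_p\le\alpha(\cost(a)+\cost(o))$.
\end{proof}

Let $I_v$ be the sum of $d(a(p),v)$ over the guests $p$ of $v$. A placement is \emph{reduced} if every node $v$ that has a guest satisfies $I_v+g_v(L_v)<\pi_v$. If a node violates this, we return each of its guests $p$ to $a(p)$. This does not increase $\Phi$ and it decreases the number of guests. So every placement can be made reduced in polynomial time at no cost.

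\begin{observation}\label{obs:reduced}
In a reduced placement, at least $L_v/2$ of the points at any node $v$ are natives, and
\[
I_v\le\pi_v-g_v(L_v)\le L_v\ell_v/2.
\]
\end{observation}
\begin{proof}
If $L_v<\frac23n_v$, then $g_v(L_v)=\pi_v$ and $v$ has no guests. Otherwise $\pi_v\le L_v\ell_v/2$. If $v$ has guests, then each contributes at least $\ell_v$ to $I_v<n_v\ell_v/3$, so there are fewer than $n_v/3\le L_v/2$ of them.
\end{proof}

\subparagraph*{Reassignment process}
We now turn a placement into a feasible solution. Because of~\eqref{eq:four}, we must take care that no point travels more than four steps.

\begin{lemma}\label{lem:back}
Given a placement $\sigma$, we can compute in polynomial time a feasible solution of value at most $\alpha^2(A+10\,\Phi(\sigma))$.
\end{lemma}
\begin{proof}
We may assume that $\sigma$ is reduced. Call a node $v$ \emph{kept} if $g_v(L_v)<\pi_v$. Then there is a center $c_v$ with $B(c_v)\le L_v$ whose price for $v$ is $g_v(L_v)$. In particular,
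\begin{equation}\label{eq:near}
d(v,c_v)\le\ell_v/3\le d(u,v)/3\qquad\text{for every node }u\ne v.
\end{equation}
Only kept nodes have guests. A node that is not kept is \emph{idle} if $L_v\ge\frac34n_v$, and \emph{spent} otherwise. An idle node has $L_v\ge B(v)/2$.

Every point $p$ first steps to $a(p)$ and then takes at most three further steps to its center. We describe these further steps and bound their total length.

\textbf{Kept nodes:} For a kept node $v$, open $c_v$ and assign all points placed at $v$ to it. The steps of the natives, plus $f(c_v)$ if $c_v\ne v$, cost at most $g_v(L_v)$. A guest $p$ walks from $a(p)$ via $v$ to $c_v$, which has length at most $\frac43d(a(p),v)$ by~\eqref{eq:near}.

\textbf{Pairs:} Consider the idle nodes $v$ by non-decreasing $\ell_v$. If $\nu(v)$ is idle and neither $v$ nor $\nu(v)$ belongs to a pair yet, they form a pair. Let $c$ be a member of the pair with the smaller lower bound. Each of the two nodes holds at least $B(c)/2$ points. Open $c$ and assign $B(c)$ of these points to it, starting with those at $c$. At most $B(c)/2\le B(v)/2\le\frac34n_v$ points take a step, and this step has length $\ell_v$.

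\textbf{Remaining points at an idle node $v$:} Suppose that $\nu(v)$ is idle. Right after $v$ was considered, $v$ or $\nu(v)$ belonged to a pair, whose members have distance at most $\ell_v$. The points walk to the center of this pair, in at most two steps of total length at most $2\ell_v$. If $\nu(v)$ is kept, they walk via $\nu(v)$ to $c_{\nu(v)}$, which has length at most $\frac43\ell_v$. If $\nu(v)$ is spent, they step to $\nu(v)$ and are handled there.

\textbf{Spent nodes:} Consider the points placed at a spent node $u$ together with those that have just arrived. If there are at least $B(u)$ of them, open $u$ for them. Otherwise there are fewer than $\frac32n_u$. More than $n_u/4$ points of $a^{-1}(u)$ are guests of kept nodes, so some kept node $t$ has $d(u,t)\le4T_u/n_u$. We send the points via $t$ to $c_t$. By~\eqref{eq:near}, the total length is at most $\frac32n_u\cdot\frac43\cdot4T_u/n_u=8T_u$.

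Every node opens at most one center and supplies it with enough points. If several nodes open the same center, we merge their clusters. So the solution is feasible. An idle node $v$ is charged at most $(\frac34+2)n_v\ell_v=\frac{33}4g_v(L_v)$. The further steps and the costs of the centers outside $V$ thus add up to at most $(\frac43+8)T(\sigma)+\frac{33}4G(\sigma)\le10\,\Phi(\sigma)$. The claim follows from~\eqref{eq:four}.
\end{proof}

\section{Solving the placement problem}

\begin{theorem}\label{thm:place}
The placement problem has a polynomial-time $120\alpha^2$-approximation algorithm.
\end{theorem}

We fix a reduced placement $\sigma$ with loads $L_v$ and a tolerance $\xi>0$. An \emph{improvement} is a placement $\sigma'$ with $\Phi(\sigma')\le\Phi(\sigma)-\xi$. For the analysis, $\sigma^*$ is an optimal placement with loads $L_v^*$. We abbreviate the cost terms of the two placements by $T,G,\Phi$ and $T^*,G^*,\Phi^*$. The \emph{gain} of $v$ from receiving $x$ points and its \emph{loss} from giving away $z\le L_v$ points are
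\[
\delta_v(x)=g_v(L_v)-g_v(L_v+x)\qquad\text{and}\qquad\gamma_v(z)=g_v(L_v-z)-g_v(L_v).
\]
Both functions are non-negative and non-decreasing.

\subparagraph*{Moving points along a flow}
A \emph{flow} $h$ assigns a non-negative integer to every arc $(u,v)$ of the complete directed graph on $V$. We write $\inn_h(v)$ and $\out_h(v)$ for the flow entering and leaving $v$. Let $\net_h(v)=\inn_h(v)-\out_h(v)$ and $|h|=\sum_{u,v}h(u,v)d(u,v)$. The flow is \emph{admissible} if $\out_h(v)\le L_v$ for all $v$. A node $v$ is \emph{loaded} by $h$ if $\out_h(v)\ge L_v/2$. The next lemma says that the loss of a loaded node is already paid for by the flow.

\begin{lemma}\label{lem:move}
Let $h$ be an admissible flow, let $h'$ be a flow with $h'\le h$ on every arc, and let $\Delta_v=g_v(L_v+\net_{h'}(v))-g_v(L_v)$. We can compute a placement $\sigma'$ with
\[
\Phi(\sigma')-\Phi(\sigma)\le2\alpha|h|+{\sum_v}'\Delta_v,
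\]
where the sum omits all nodes that are loaded by $h$ and have $\Delta_v>0$.
\end{lemma}
\begin{proof}
For all arcs $(u,v)$ simultaneously, move $h'(u,v)$ points from $u$ to $v$. Every point moves at most once, and every node gives away its natives first. This changes $G$ by $\sum_v\Delta_v$. Moving a native increases $T$ by $d(u,v)$. Moving a guest $p$ increases $T$ by at most $\alpha d(u,v)+(\alpha-1)d(a(p),u)$. By Observation~\ref{obs:reduced}, only loaded nodes give away guests. So $T$ increases by at most $\alpha|h|+(\alpha-1)\sum_{v\text{ loaded}}I_v$. For a loaded node $v$, the same observation gives
\[
(\alpha-1)I_v+\max\{\Delta_v,0\}\le\alpha(\pi_v-g_v(L_v))\le\alpha L_v\ell_v/2\le\alpha\out_h(v)\ell_v.
\]
Every arc leaving $v$ has length at least $\ell_v$, so these terms add up to at most $\alpha|h|$.
\end{proof}

\subsection{Three local operations}

Each of the following three lemmas provides a polynomial-time procedure.

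\begin{lemma}[Release]\label{lem:release}
We can find an improvement, or else $T\le\Phi^*+m\xi$.
\end{lemma}
\begin{proof}
For every node $t$ and every $x\in\{0,\dots,L_t\}$, compute a placement that minimizes $T(\cdot)$ subject to having load at least $x$ at $t$ and at least $L_v$ at every $v\ne t$. This is a minimum-cost flow problem. Suppose that none of these placements is an improvement.

Draw an arc from $\sigma(p)$ to $\sigma^*(p)$ for every point $p$ with $\sigma(p)\ne\sigma^*(p)$. Decompose these arcs into cycles and into paths that lead from nodes with $L_v^*<L_v$ to nodes with $L_v^*>L_v$. The \emph{group} of a node $t$ consists of the paths starting at $t$, and we add the cycles to an arbitrary group. Let $\sigma_t$ arise from $\sigma$ by moving the points of the group of $t$ to their places in $\sigma^*$. Then $\sigma_t$ is a candidate for $t$ and $x=\min\{L_t,L_t^*\}$, and every such candidate increases $G$ by at most $g_t(L_t^*)$. Hence $T(\sigma_t)-T+g_t(L_t^*)>-\xi$. Summing over $t$ gives $T^*-T+G^*>-m\xi$.
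\end{proof}

The second operation brings points from many nodes to one node. A flow $h$ \emph{supplies} $x\ge1$ points to $s$ if it is admissible, $\net_h(s)=x$, and $\net_h(v)\le0$ for all $v\ne s$.

\begin{lemma}[Collect]\label{lem:collect}
We can find an improvement, or else every flow $h$ that supplies $x$ points to a node $s$ satisfies
\begin{equation}\label{eq:collect}
\delta_s(x)<2\alpha|h|+2\sum_{v\ne s}\gamma_v(-\net_h(v))+\xi.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $h$ violates~\eqref{eq:collect}. By trying all of the polynomially many possibilities, we may assume that we know $s$, $x\le n$ and $M=\max_{v\ne s}\gamma_v(-\net_h(v))$. For $v\ne s$, let $z_v\le L_v$ be the largest integer with $\gamma_v(z_v)\le M$. Let $\hat\gamma_v\ge0$ be the lower convex envelope of $\gamma_v$ on $[0,z_v]$. It is piecewise linear, and its breakpoints, including $0$ and $z_v$, are integers at which it agrees with $\gamma_v$.

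We build a network with a source $r$ and two copies $v^-,v^+$ of every node $v$. It has the following arcs:
\begin{itemize}
\item an arc $(v^-,v^+)$ of capacity $L_v$ and cost zero for every $v$;
\item an uncapacitated arc $(u^+,v^-)$ of cost $2\alpha d(u,v)$ for all $u\ne v$;
\item for $v\ne s$, an arc $(r,v^-)$ for every linear piece of $\hat\gamma_v$, with the width of the piece as its capacity and the slope as its cost.
\end{itemize}
Compute a minimum-cost vertex among the flows of value $x$ from $r$ to $s^-$. The arcs $(u^+,v^-)$ then define a flow $\bar h$ that supplies $x$ points to $s$. By optimality, the pieces of each $\hat\gamma_v$ are filled in the order of their slopes. So the optimal value is
\[
Z=2\alpha|\bar h|+\sum_{v\ne s}\hat\gamma_v(-\net_{\bar h}(v))\le2\alpha|h|+\sum_{v\ne s}\gamma_v(-\net_h(v)).
\]

Call $v$ \emph{full} if $\out_{\bar h}(v)=L_v$. Let $U$ be the set of nodes $v\ne s$ that have a directed path to $s$ in the support of $\bar h$ on which no node is full, except possibly $s$. For $v\in U$, the copy $v^-$ is connected to $s^-$ by free arcs that avoid $r$. The free arcs contain no cycle, so at most one node of $U$ has a free arc from $r$. For all other $v\in U$, the value $-\net_{\bar h}(v)$ is a breakpoint. It follows that
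\[
2\alpha|\bar h|+\sum_{v\in U}\gamma_v(-\net_{\bar h}(v))\le Z+M.
\]

Let $h'$ be the restriction of $\bar h$ to the arcs whose head lies in $U\cup\{s\}$. On $U\cup\{s\}$ we have $\net_{h'}\ge\net_{\bar h}$. Any other node that sends flow in $h'$ is full, since it would otherwise belong to $U$, and so it is loaded by $\bar h$. Lemma~\ref{lem:move}, applied to $\bar h$ and $h'$, changes $\Phi$ by at most $Z+M-\delta_s(x)$. This is at most $-\xi$ because $h$ violates~\eqref{eq:collect}.
\end{proof}

The third operation sends points from one node to many nodes. A path is \emph{$x$-wide} if each of its inner nodes $v$ has $L_v\ge2x$. We write $|W|$ for the length of a path $W$. Notice that the next lemma restricts each path separately and does not require their sum to be admissible.

\begin{lemma}[Spread]\label{lem:spread}
We can find an improvement, or else the following holds. Let $t\in V$ and $\emptyset\ne S\subseteq V\setminus\{t\}$. For $s\in S$, let $x_s\ge1$ be an integer and let $W_s$ be an $x_s$-wide path from $t$ to $s$. If $X=\sum_{s\in S}x_s\le L_t$, then
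\begin{equation}\label{eq:spread}
\sum_{s\in S}\delta_s(x_s)<\gamma_t(X)+\sum_{s\in S}\big(2\alpha x_s|W_s|+\xi\big).
\end{equation}
\end{lemma}
\begin{proof}
Call $\delta_s(x_s)-2\alpha x_s|W_s|-\xi$ the \emph{profit} of $s$. Given $t$, $s$ and $x_s$, a shortest $x_s$-wide path maximizes the profit. Given $t$ and $X\le n$, the knapsack dynamic program finds $S$ and amounts $x_s$ of sum $X$ with maximum total profit. So if~\eqref{eq:spread} can be violated, we find a violation. Its total profit is at least $\gamma_t(X)\ge0$. After deleting all nodes with negative profit, $S$ is still non-empty and we still have a violation.

Starting from the zero flow, add $x_s$ units along $W_s$ for one $s\in S$ after another. Stop as soon as an inner node of one of the added paths is loaded. The resulting flow is admissible: at most $L_t$ units leave $t$, and the last path adds at most $L_v/2$ to the outflow of each of its inner nodes $v$, which was less than $L_v/2$ before.

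If no inner node becomes loaded, we apply Lemma~\ref{lem:move} to the whole flow. This changes $\Phi$ by at most $\gamma_t(X)+\sum_{s\in S}(2\alpha x_s|W_s|-\delta_s(x_s))\le-\xi$.

Otherwise, let $v$ be the loaded inner node. Keep only those added paths that contain $v$ as an inner node, and delete their parts before $v$. Let $S'\ne\emptyset$ be the set of their endpoints. The new flow is admissible, it still loads $v$, and $v$ is its only node with negative net value. By Lemma~\ref{lem:move}, we can change $\Phi$ by at most $\sum_{s\in S'}(2\alpha x_s|W_s|-\delta_s(x_s))$. This is at most $-\xi$ because all profits are non-negative.
\end{proof}

\subsection{Bounding the cost of a local optimum}

Lemma~\ref{lem:release} bounds $T$. To bound $G$, we first describe the difference between $\sigma$ and $\sigma^*$ by a forest that stays well below the node capacities.

\begin{lemma}\label{lem:forest}
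There is an admissible flow $h$ with the following properties.
\begin{enumerate}
\item The support of $h$ contains no undirected cycle and no pair of opposite arcs.
\item Every node $v$ with $\inn_h(v)>0$ satisfies $\inn_h(v)<L_v/4$ and $\out_h(v)<L_v/4$.
\item We have $|h|\le\alpha(T+T^*)$ and
\[
G':=\sum_vg_v(L_v+\net_h(v))\le G^*+T+4\alpha(T+T^*).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the polytope of all real-valued admissible flows with net value $L_v^*-L_v$ at every node $v$. It contains the flow that has one unit from $\sigma(p)$ to $\sigma^*(p)$ for every $p$ with $\sigma(p)\ne\sigma^*(p)$, and this flow costs at most $\alpha(T+T^*)$. So the polytope has a vertex $h_1$ with $|h_1|\le\alpha(T+T^*)$. Splitting the nodes as in Lemma~\ref{lem:collect} shows that $h_1$ is integral.

Call $v$ \emph{busy} if $L_v<\frac23n_v$ or if $\max\{\inn_{h_1}(v),\out_{h_1}(v)\}\ge L_v/4$. Let $h$ arise from $h_1$ by deleting all flow that enters busy nodes. Then $h$ is admissible and Property~2 holds.

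Suppose that the support of $h$ contains an undirected cycle, possibly of two opposite arcs. Push a small amount around this cycle in $h_1$, in either direction. The net values do not change. At a busy node both arcs of the cycle are outgoing, so its outflow does not change either. Every other node has outflow less than $L_v/4$, and hence has spare capacity. Both perturbations therefore lie in the polytope, which contradicts the choice of $h_1$. This proves Property~1.

A node that is not busy has $L_v+\net_h(v)\ge L_v^*$ and contributes at most $g_v(L_v^*)$ to $G'$. A busy node contributes at most $\pi_v$. If $L_v<\frac23n_v$, then $\pi_v\le T_v$ by~\eqref{eq:low}. For the other busy nodes,
\[
\pi_v\le L_v\ell_v/2\le2\big(\inn_{h_1}(v)+\out_{h_1}(v)\big)\ell_v,
\]
and these terms add up to at most $4|h_1|$. This proves Property~3.
\end{proof}

The following decomposition into local operations is adapted from~\cite{PTW01,MP03}. Property~2 ensures that the operations respect the node capacities.

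\begin{lemma}\label{lem:G}
If the procedures of Lemmas~\ref{lem:collect} and~\ref{lem:spread} find no improvement, then
\[
G\le11G^*+11T+48\alpha^2(T+T^*)+m\xi.
\]
\end{lemma}
\begin{proof}
Take $h$ from Lemma~\ref{lem:forest}. A node $t$ with $z_t:=-\net_h(t)>0$ is a \emph{source}, and a node $s$ with $x_s:=\net_h(s)>0$ is a \emph{sink}. If the support of $h$ contains a directed path from $t$ to $s$, then this path is unique, and we denote it by $W_{ts}$.

Consider the transportation polytope with supplies $z_t$ and demands $x_s$ on the pairs $(t,s)$ for which $W_{ts}$ exists. It is non-empty because $h$ has a path decomposition. Let $\varphi$ be a vertex. Then $\varphi$ is integral, and its support is a bipartite forest on the sources and sinks. A flow on a forest is determined by its net values, so $h$ is the sum of the paths $W_{ts}$ with multiplicities $\varphi(t,s)$.

Root every tree of $\varphi$ at a source. Parents and children refer to these trees. Every sink $s$ has a parent $t$, and we distinguish three types of sinks.

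\textbf{Type 1: $x_s\le2\varphi(t,s)$ and $x_s\le z_t$.} The Type~1 children of $t$ have total demand at most $2z_t$. Start with singleton groups, and merge two groups as long as their joint demand is at most $z_t$. At most three groups remain. Every inner node $v$ of $W_{ts}$ satisfies $2x_s\le4\varphi(t,s)\le4\out_h(v)<L_v$ by Property~2, so $W_{ts}$ is $x_s$-wide. Moreover, $z_t\le\out_h(t)\le L_t$. We apply~\eqref{eq:spread} to $t$ and each group.

\textbf{Type 2: $x_s\le2\varphi(t,s)$ and $x_s>z_t$.} Then $\varphi(t,s)>z_t/2$, so $t$ has at most one such child. The \emph{own flow} of $s$ sends $\varphi(t',s)$ units along $W_{t's}$ for every neighbor $t'$ of $s$ in the tree. It is at most $h$ on every arc, so it supplies $x_s$ points to $s$. We apply~\eqref{eq:collect} to it.

\textbf{Type 3: $x_s>2\varphi(t,s)$.} Let $s_1,\dots,s_j$ be the Type~3 children of $t$, ordered by non-decreasing $\varphi(t,s_i)$. For $s_j$ we apply~\eqref{eq:collect} to its own flow. Now let $s=s_i$ and $s'=s_{i+1}$ for some $i<j$. The children of $s'$ send $x_{s'}-\varphi(t,s')>\varphi(t,s')\ge\varphi(t,s)$ units to $s'$. We modify the own flow of $s$ so that these children replace $t$. We take $\varphi(t,s)$ units from them, at most $\varphi(t',s')$ from each child $t'$. These units follow $W_{t's'}$ to $s'$, then run backwards along $W_{ts'}$ to $t$, and finally follow $W_{ts}$ to $s$.

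The forward parts of this flow add up to at most $h$. The backward part only leaves nodes $v$ of $W_{ts'}$ other than $t$, and these have $\inn_h(v)\ge\varphi(t,s')$. By Property~2, their total outflow is at most $\out_h(v)+\inn_h(v)<L_v$. So the flow supplies $x_s$ points to $s$, and we apply~\eqref{eq:collect} to it.

We add up all these inequalities. Every sink occurs once on a left-hand side. A source $t$ gives away at most $z_t$ points in each inequality. It does so in at most three instances of~\eqref{eq:spread}. It also does so in at most four instances of~\eqref{eq:collect}: for its Type~2 child, for its last Type~3 child, for its parent, and for the Type~3 sink that precedes its parent. So $\gamma_t(z_t)$ is charged with a coefficient of at most $3+2\cdot4=11$.

Every path $W_{ts}$ is used by at most $2\varphi(t,s)$ units in total. If $s$ has Type~1, only the path from its parent is used, by $x_s\le2\varphi(t,s)$ units. Otherwise, at most $\varphi(t,s)$ units are used for $s$, and at most $\varphi(t,s)$ units for the Type~3 sink that precedes $s$. Altogether,
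\[
\sum_s\delta_s(x_s)\le11\sum_t\gamma_t(z_t)+4\alpha|h|+m\xi.
\]
By definition, $G-G'=\sum_s\delta_s(x_s)-\sum_t\gamma_t(z_t)$ and $\sum_t\gamma_t(z_t)\le G'$. Thus $G\le11G'+4\alpha|h|+m\xi$. Property~3 and $44\alpha+4\alpha^2\le48\alpha^2$ complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:place}]
Start with $\sigma=a$. While $\Phi>0$, set $\xi=\Phi/(610\alpha^2m)$ and run the three procedures. If one of them finds an improvement, make it reduced and continue with it. Otherwise stop. Every iteration multiplies $\Phi$ by at most $1-1/(610\alpha^2m)$. All values of $\Phi$ have a common denominator, and they have polynomial encoding length. So the number of iterations is polynomial. If we stop with $\Phi>0$, then Lemmas~\ref{lem:G} and~\ref{lem:release} give
\[
\Phi\le48\alpha^2\Phi^*+60\alpha^2T+m\xi\le108\alpha^2\Phi^*+61\alpha^2m\xi=108\alpha^2\Phi^*+\Phi/10.
\]
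Hence $\Phi\le120\alpha^2\Phi^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:place}, Lemma~\ref{lem:opt} and~\eqref{eq:A}, we find a placement with
\[
\Phi(\sigma)\le120\alpha^2\cdot4\alpha^2\cdot21\alpha^4\OPT=10080\,\alpha^8\OPT.
\]
Lemma~\ref{lem:back} turns it into a solution of value at most $(20\alpha^6+100800\,\alpha^{10})\OPT\le\rho\,\OPT$.
\end{proof}

\begin{corollary}\label{cor:means}
Euclidean $k$-means with a uniform lower bound, and in particular microaggregation, has an $O(1)$-approximation algorithm whose running time is polynomial in the input size.
\end{corollary}
\begin{proof}
As in~\cite{AS21}, move every center of an optimal solution to a nearest input point, and merge centers that coincide. This preserves feasibility and increases the cost by a factor of at most $2\alpha=4$. Now apply Theorem~\ref{thm:main} with $F=P$, $f=0$ and $\alpha=2$.
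\end{proof}

\begin{corollary}\label{cor:norms}
Let $z\in\{1,2,\dots\}\cup\{\infty\}$. In a finite metric space, the problem of minimizing the $\ell_z$-norm of the assignment distances, with at most $k$ centers and non-uniform lower bounds, has an $O(1)$-approximation algorithm. Its ratio and its polynomial running time do not depend on $z$.
\end{corollary}
\begin{proof}
Let $n\ge2$ and $z_0=\lceil\log_2n\rceil$. For $z\le z_0$, the $z$-th power of the metric has $\alpha=2^{z-1}\le n$, and $\rho^{1/z}\le1.1\cdot10^5$. For $z>z_0$, the $\ell_z$-norm and the $\ell_{z_0}$-norm on $\mathbb R^n$ differ by a factor of at most two.
\end{proof}

\section{Generalized $k$-median with weak lower bounds}

A solution with \emph{$b$-weak lower bounds}~\cite{AS21} consists of a set $C$ of at most $k$ centers and amounts $x_p^c\in[0,1]$. They must satisfy $1\le\sum_{c\in C}x_p^c\le b$ for all $p\in P$ and $\sum_px_p^c\ge B(c)$ for all $c\in C$. The value of the solution is $f(C)+\cost(x)$, where $\cost(x)=\sum_{p,c}x_p^cd(p,c)$. The range $b\ge2$ is covered by the constant-factor approximations of~\cite{AS21}. For $b=1+\epsilon$, we remove their factor $1/\epsilon$.

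\begin{theorem}\label{thm:weak}
Let $b=r/q\in[1,2]$ with positive integers $r,q$. Generalized $k$-median with $b$-weak lower bounds has a $6\alpha^2\rho$-approximation algorithm whose running time is polynomial in $q$, $\alpha$ and the input size.
\end{theorem}
\begin{proof}
Let $(O_b,x^*)$ be an optimal solution, of value $\OPT_b$. We create an instance with standard lower bounds. It has $r$ \emph{tokens} at the location of every point, lower bounds $qB(c)$ and center costs $q(f(c)+w(c))$. A token represents an amount of $1/q$.

Scale the amounts of every point in $x^*$ so that they add up to $r$. The scaling factors lie between $q$ and $2q$. This gives a fractional assignment of the tokens that satisfies the lower bounds, and by flow integrality there is an integral one that costs no more. Since all amounts in $x^*$ are at most one, $w(O_b)\le\cost(x^*)$. The new instance therefore has a solution of value at most $3q\OPT_b$. Theorem~\ref{thm:main} yields centers $C$ and a token assignment of cost $K$ with
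\[
qf(C)+qw(C)+K\le3\rho q\OPT_b.
\]

It remains to ensure that no amount exceeds one. Call a pair $(p,c)$ \emph{overfull} if more than $q$ tokens of $p$ are assigned to $c$. Initially all tokens are unmarked. We process the centers $c\in C$ one after another, and we do the following as long as some pair $(p,c)$ is overfull.
\begin{itemize}
\item If every point of $D_c$ has at least $q$ tokens at $c$, discard a token of $p$ at $c$.
\item Otherwise, pick $p'\in D_c$ with fewer than $q$ tokens at $c$, and pick an unmarked token of $p'$ at a center $c'\ne c$. Move this token to $c$. In exchange, move a token of $p$ from $c$ to $c'$ and mark it.
\end{itemize}
After an exchange, $p'$ has at most $q$ tokens at $c$, and $p$ has at most $r-q\le q$ tokens at $c'$. So no pair becomes overfull, and overfull pairs never receive tokens. In particular, their tokens are unmarked. Whenever a token of $p$ is marked or discarded, at least $q$ unmarked tokens of $p$ remain at $c$. Every point thus always has at least $q$ unmarked tokens, which shows that the required token of $p'$ exists.

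Exchanges preserve the number of tokens at every center, and a discard leaves at least $qB(c)$ tokens at $c$. Every step reduces the excess of an overfull pair. After polynomially many steps, we obtain a feasible solution with $b$-weak lower bounds.

To bound its cost, consider the \emph{stays} of unmarked tokens at centers, where a stay of a token of $p$ at $c$ costs $d(p,c)$. The initial stays cost $K$. A further stay at $c$ only begins while $c$ is processed. It belongs to a point $p'\in D_c$, and this happens at most $q$ times for each $p'$, because $p'$ loses no token at $c$ in the meantime. So all stays together cost at most $K+qw(C)$. A marked token never moves again, and by~\eqref{eq:four} it costs
\[
d(p,c')\le\alpha^2\big(d(p,c)+d(c,p')+d(p',c')\big).
\]
The three terms belong to the two stays that end and the one stay that begins in this exchange. The tokens that are unmarked in the end correspond to the stays that never end. The final assignment therefore costs at most $2\alpha^2(K+qw(C))$. Dividing by $q$ proves the theorem.
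\end{proof}

The argument of Corollary~\ref{cor:means} extends this result to Euclidean $k$-means with a uniform bound. When centers are merged, we add their amounts and cap the sums at one.

\appendix

\section{Generalized $k$-median with center costs}\label{app:lp}

\begin{proof}[Proof of Lemma~\ref{lem:lp}]
Minimize $2\sum_cf'(c)y_c+12\alpha^3\sum_pK_p$, where $K_p=\sum_cx_{pc}d(p,c)$, subject to $\sum_cx_{pc}=1$, $0\le x_{pc}\le y_c$ and $\sum_cy_c\le k$. The optimum is at most $2f'(O)+12\alpha^3\cost(o)$. We round an optimal solution without exceeding its objective value.

Consider the points by non-decreasing $K_p$. Add $p$ to a set $R$, and attach it to itself, if $d(p,r)>4\alpha K_p$ for all $r\in R$. Otherwise attach $p$ to some $r\in R$ with $d(p,r)\le4\alpha K_p$, and note that $K_r\le K_p$. Let $m_r$ be the number of points attached to $r$. Distinct $r,r'\in R$ satisfy $d(r,r')>4\alpha\max\{K_r,K_{r'}\}$.

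Partition $F$ into sets $U_r$ according to a nearest element of $R$. If $c\in U_{r'}$ and $r\ne r'$, then $d(r,r')\le2\alpha d(r,c)$. So the ball $\{c\in F\mid d(r,c)\le2K_r\}$ lies in $U_r$. By Markov's inequality, its $y$-value is at least $\frac12$. Let $c_r$ be a cheapest center in this ball. Then $\sum_rf'(c_r)\le2\sum_cf'(c)y_c$, and a point $p$ attached to $r$ has $d(p,c_r)\le6\alpha^2K_p$. If $|R|\le k$, we open all $c_r$ and are done.

Otherwise let $j=|R|-k$. Let $\lambda_r$ be the distance from $r$ to its nearest neighbor in $R$, and let $u_r=1-\min\{1,y(U_r)\}\in[0,\frac12]$. Then $\sum_ru_r\ge j$. The point $r$ is assigned by at least $u_r$ to centers outside $U_r$, so $u_r\lambda_r\le2\alpha K_r$. Hence the $2j$ smallest values $m_r\lambda_r$ add up to at most $\sum_r2u_rm_r\lambda_r\le4\alpha\sum_pK_p$.

If ties are broken by a fixed order, the nearest-neighbor pairs form an undirected forest on $R$. Color it properly with two colors. Among the $2j$ elements above, remove $j$ of the same color, and open $c_r$ for the remaining $k$ elements. The nearest neighbor $r'$ of a removed element $r$ is not removed, and $d(r',c_{r'})\le2K_{r'}\le\lambda_r/2$. By~\eqref{eq:four}, a point $p$ attached to $r$ has $d(p,c_{r'})\le\alpha^2(4\alpha K_p+\frac32\lambda_r)$. The total assignment cost is at most $6\alpha^3\sum_pK_p+\frac32\alpha^2\cdot4\alpha\sum_pK_p=12\alpha^3\sum_pK_p$.
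\end{proof}

\section{The metric case and the dependence on $\alpha$}

For $\alpha=1$, we can replace Lemma~\ref{lem:lp} and Theorem~\ref{thm:place} by two known polynomial-time algorithms. The first~\cite{JMMSV03} computes, for metric uncapacitated facility location, a solution whose total cost is at most the opening cost plus twice the connection cost of any other solution. The second~\cite{BGG18} is a $(5+\epsilon)$-approximation for metric \emph{universal facility location}. In that problem, the cost of a facility is a non-decreasing, possibly infinite function of its number of clients that vanishes at zero.

\begin{corollary}\label{cor:metric}
For every constant $\epsilon>0$, metric facility location with non-uniform lower bounds (the case $\alpha=1$ and $k=|F|$) has a polynomial-time $(1406+\epsilon)$-approximation algorithm.
\end{corollary}
\begin{proof}
Run the first algorithm with opening costs $f+4w$, and apply Lemma~\ref{lem:cover}. This gives $A\le f(O)+4w(O)+2\cost(o)\le6\OPT$.

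Next, put a facility and $n-n_v$ clients at every node $v$. Serving $j$ clients at $v$ costs $g_v(n-j)$ if $j\le n$, and is forbidden otherwise. Note that $g_v(n)=0$. Client counts $j_v$ correspond to loads $L_v=n-j_v$. In a metric, the minimum cost of transporting one distribution to another depends only on their difference, and not on its sign. So this instance of universal facility location is equivalent to the placement problem. By Lemmas~\ref{lem:opt} and~\ref{lem:back}, the second algorithm leads to a solution of value at most $A+10\cdot(5+\epsilon)\cdot4(A+\OPT)\le(1406+280\epsilon)\OPT$. Rescaling $\epsilon$ gives the claim.
\end{proof}

Finally, the standard reduction from maximum coverage (see~\cite{JMS02}) shows that the ratio in Theorem~\ref{thm:main} must grow polynomially with $\alpha$.

\begin{observation}\label{obs:hard}
For every fixed $\alpha\ge2$, it is NP-hard to approximate generalized $k$-median with lower bounds within $\alpha^2/2$.
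\end{observation}
\begin{proof}
Feige~\cite{F98} shows that it is NP-hard to distinguish set systems in which $k$ sets cover all $n$ elements from those in which any $k$ sets leave at least $n/3$ elements uncovered. Let $P$ be the elements and $F$ the sets, with $B=1$ and $f=0$. Two distinct elements, or two distinct sets, have distance $2\alpha$. An element has distance $1$ to the sets that contain it, and distance $\alpha(1+2\alpha)$ to all other sets. These distances satisfy the $\alpha$-relaxed triangle inequality. The optimum is $n$ in the first case and at least $\frac23\alpha^2n$ in the second.
\end{proof}

\end{document}
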